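\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Large circles on translation surfaces and the renewal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colognese and Pollicott proved that circles of radius $R$ on a translation surface have length asymptotic to $Ce^{hR}$, and have a limiting distribution equivalent to the area. We give a short proof, by cutting geodesics at their passages along one fixed saddle connection and applying the classical renewal theorem. The argument also recovers their results on closed geodesics.
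\end{abstract}

\section{Introduction}

On a closed hyperbolic surface, a circle with fixed center and growing radius spreads out uniformly \cite{randol}. Colognese and Pollicott \cite{cp} found the counterpart of this fact for a closed connected translation surface $X$ of genus at least $2$, where all of the curvature sits in a finite non-empty set $\Sigma$ of singularities.

Given $x\in X$ and $R>0$, choose a lift $\widetilde x$ to the universal cover $\widetilde X$. The circle $\mathcal C(x,R)$ is the projection to $X$ of the set of points at distance $R$ from $\widetilde x$. Let $\lambda_R$ be arc length on this curve, counted with multiplicity as in \cite[(3.1)]{cp}, and let $\ell(\mathcal C(x,R))=\lambda_R(X)$. The \emph{entropy} of $X$ is
\begin{equation}\label{entropy}
h(X)=\lim_{R\to\infty}\frac1R\log \ell(\mathcal C(x,R)).
\end{equation}
The first of the two main results of \cite{cp} concerns the size of the circles.

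\begin{thmA}[Growth of circles]
The limit \eqref{entropy} exists, is positive and does not depend on $x$. For every $x\in X$ there is $C(x)>0$ with
$$\ell(\mathcal C(x,R))\sim C(x)e^{h(X)R}\quad\hbox{as }R\to\infty.$$
\end{thmA}

The second concerns their position on the surface.

\begin{definition}
For $R>0$, let $\mu_R=\lambda_R/\lambda_R(X)$ be normalized arc length on $\mathcal C(x,R)$.
\end{definition}

\begin{thmB}[Distribution of circles]
For every $x\in X$ there is a probability measure $\mu$, equivalent to the area $\Vol_X$, such that $\int f\,d\mu_R\to\int f\,d\mu$ as $R\to\infty$ for all continuous $f:X\to\mathbb R$.
\end{thmB}

We will also see that the density of $\mu$ is proportional to the function $C(\cdot)$ of Theorem A, which is continuous and not constant.

The proof in \cite{cp} builds on \cite{cp0}. It encodes geodesics by an infinite matrix, which is reduced to a finite one using Masur's bound on the number of saddle connections. The theorems of Perron--Frobenius and Wielandt then locate the poles of a meromorphic extension, and a Tauberian theorem is applied. This last step needs monotonicity, so Theorem B takes a further argument with balls and thin annuli. The later papers \cite{cap,cantrell} also use spectral methods. Another route to counting problems on $X$ goes through mixing of the geodesic flow on $\mathrm{CAT}(0)$ spaces \cite{ricks,link}.

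Here we fix one saddle connection $a$. The pieces of a geodesic between successive passages along $a$ can be chosen independently of each other, so the problem reduces to the convolution powers of one measure on the line. Subadditivity shows that this is a probability measure of finite mean, and one application of the renewal theorem gives both theorems. The only other results we quote are elementary $\mathrm{CAT}(0)$ geometry and the density of straight lines in a typical direction.

Decomposition by first returns is a standard device for Markov chains and non-negative matrices \cite{vj,alsmeyer}, and the use of renewal theory to count geodesics goes back to Lalley \cite{lalley}. Combining a gluing lemma with subadditivity is familiar from Bowen's work on specification \cite{bowen}. The description of a circle as a union of Euclidean arcs comes from \cite{cp0,cp}.

In \S2 we prove two geometric lemmas. In \S3 we find the asymptotics of $\int f\,d\lambda_R$, which gives Theorem A, and in \S4 we identify the limit, which gives Theorem B. Closed geodesics are treated in \S5.

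\section{Translation surfaces and geodesics}

\subsection{Background}

Away from $\Sigma$, the surface $X$ has Euclidean charts which differ by translations. The directions at a point $y$ form a circle of length $2\pi(k(y)+1)$, where $k(y)$ is a positive integer for $y\in\Sigma$ and zero otherwise. The \emph{angle} $\angle$ between two directions is their distance in this circle.

A \emph{geodesic} is a locally shortest path. It is straight away from $\Sigma$, and its two segments at any singularity it passes through make an angle of at least $\pi$. A \emph{saddle connection} is an oriented straight segment which meets $\Sigma$ exactly in its endpoints. A \emph{saddle connection path} is a geodesic formed from a non-empty finite word of saddle connections. We write $\ell(p)$ for the length of a path $p$.

The cover $\widetilde X$ is a proper $\mathrm{CAT}(0)$ space, in which the preimage $\widetilde\Sigma$ of $\Sigma$ is locally finite. We use the following consequences \cite[Chapters II.1--II.5]{bh}.
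\begin{enumerate}
\item[(G1)] Two points $z,z'\in\widetilde X$ are joined by exactly one geodesic $[z,z']$, and its length is $d(z,z')$.
\item[(G2)] At each vertex of a geodesic triangle in $\widetilde X$, $\min(\angle,\pi)$ is at most the corresponding angle of the Euclidean triangle with the same side lengths.
\item[(G3)] Every point of $[z,z']$ is within $d(z',z'')$ of $[z,z'']$.
\end{enumerate}
We also need the classical minimality criterion.

\begin{thm}[\cite{zk,keane}; see {\cite[\S1]{mt}}]\label{minimal}
If no saddle connection is vertical, then every vertical half-line which does not run into a singularity is dense in $X$.
\end{thm}

There are only countably many saddle connections, so after a rotation we may assume that none is vertical. Then each vertical ray leaving a singularity, upwards or downwards, never meets $\Sigma$ again and is dense, as are all of its tails.

\subsection{Two geometric lemmas}

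The first lemma is essentially due to Dankwart \cite{dankwart}. We give a direct proof using a right-angled triangle.

\begin{lemma}\label{join}
There is a finite set $\mathcal J$ of saddle connection paths with the following property. If $p$ and $q$ are geodesics of positive length, with $p$ ending in $\Sigma$ and $q$ starting in $\Sigma$, then $pcq$ is a geodesic for some $c\in\mathcal J$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a vertical direction at $y\in\Sigma$ and $\beta$ a horizontal direction at $y'\in\Sigma$. The ray in direction $\alpha$ is dense, so it crosses a short segment leaving $y'$ in direction $\beta$, at a non-singular point. Lift both paths so that they end at the same lift of the crossing point. They are then two sides of a triangle in $\widetilde X$ with a right angle. By (G2), the other two angles are at most $\pi/2$. The third side therefore projects to a saddle connection path $c(\alpha,\beta)$ from $y$ to $y'$, whose two ends make angles at most $\pi/2$ with $\alpha$ and $\beta$ respectively. Let $\mathcal J$ consist of one such path for each of the finitely many pairs $(\alpha,\beta)$.

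The total angle at a singularity is at least $4\pi$. So the directions at angle at least $3\pi/2$ from a given one form a closed arc of length at least $\pi$, which contains both a vertical and a horizontal direction. Choose a vertical $\alpha$ at angle at least $3\pi/2$ from the last segment of $p$, and a horizontal $\beta$ at angle at least $3\pi/2$ from the first segment of $q$. Then $c(\alpha,\beta)$ meets both $p$ and $q$ at angles of at least $\pi$.
\end{proof}

The second lemma will show that lengths of geodesics are not confined to a lattice. Triangles inside a cylinder serve this purpose in \cite{cp0}; ours lie along a dense ray.

\begin{lemma}\label{thin}
For each $\epsilon>0$ there are distinct $z_0,z_1,z_2\in\widetilde\Sigma$ with
$$0<d(z_0,z_1)+d(z_1,z_2)-d(z_0,z_2)<4\epsilon.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed vertical ray in $\widetilde X$ starting at $z_0\in\widetilde\Sigma$. By density, there are $t_1>\epsilon$ and $z_1\in\widetilde\Sigma$ with $d(z_1,\gamma(t_1))<\epsilon$. Since $z_1\ne z_0$, the distance $\delta$ from $z_1$ to $\gamma$ satisfies $0<\delta<\epsilon$. Now choose $t_2>t_1$ and $z_2\in\widetilde\Sigma$ with $d(z_2,\gamma(t_2))<\delta$; again $z_2\neq z_0$. By (G3), all points of $[z_0,z_2]$ are closer than $\delta$ to $\gamma$, so $z_1\notin[z_0,z_2]$. By (G1), the quantity in the statement is positive. It is less than $(t_1+\epsilon)+(t_2-t_1+2\epsilon)-(t_2-\epsilon)=4\epsilon$.
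\end{proof}

\section{Proof of Theorem A}

Fix a point $x\in X$, singular or not, a continuous function $f:X\to\mathbb R$, and a saddle connection $a$. The letter $K$ stands for positive constants which depend only on these data and on $X$.

\subsection{Large circles}

Let $\mathcal P$ consist of the trivial path at $x$ and all geodesics from $x$ which end in $\Sigma$. For $p\in\mathcal P$, let $I_p$ be the set of directions in which $p$ can be continued as a geodesic. For the trivial path this is the whole circle of directions at $x$. Otherwise it is an arc of length $2\pi k(y)$ at the endpoint $y$ of $p$, and depends only on the last segment of $p$. Let $\gamma_\theta$ be the unit speed straight ray with initial direction $\theta$. For all but countably many $\theta$, it avoids $\Sigma$ at all positive times.

Each radius of $\mathcal C(x,R)$ is, in a unique way, a path $p\in\mathcal P$ followed by a straight segment of length $r=R-\ell(p)>0$, with direction $\theta\in I_p$ and no interior singularity. As $\theta$ varies, the endpoint traces Euclidean arcs with length element $r\,d\theta$. Hence
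\begin{equation}\label{circle}
\int f\,d\lambda_R=\sum_{p\in\mathcal P,\ \ell(p)\le R}(R-\ell(p))\int_{I_p}f\big(\gamma_\theta(R-\ell(p))\big)\,d\theta .
\end{equation}

\subsection{The renewal theorem}

We will evaluate \eqref{circle} using the following classical result. For a function $G$ vanishing on $(-\infty,0)$, put $\|G\|_*=\sum_{j\ge0}\sup_{[j,j+1]}|G|$.

\begin{thm}[Key renewal theorem, {\cite[\S XI.1]{feller}}]\label{renewal}
Let $\phi$ be a probability measure on $(0,\infty)$ with finite mean $m$, which is not concentrated on $b\mathbb Z$ for any $b>0$. Suppose that $G$ vanishes on $(-\infty,0)$, that its restriction to $[0,\infty)$ is continuous, and that $\|G\|_*<\infty$. Then
$$\lim_{R\to\infty}\sum_{n=0}^\infty(\phi^{*n}*G)(R)=\frac1m\int_0^\infty G(r)\,dr.$$
\end{thm}

The conditions on $G$ make it directly Riemann integrable, which is the hypothesis in \cite{feller}. No monotonicity is required.

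\subsection{Returns to a saddle connection}

\begin{definition}
A \emph{loop} is a saddle connection path $w$ such that $w$ ends with $a$ and $aw$ is a geodesic. It is a \emph{return} if $a$ occurs in $w$ only once. Let $\mathcal R$ be the set of returns, and put
$$F(\sigma)=\sum_{w\in\mathcal R}e^{-\sigma\ell(w)},\qquad U(\sigma)=\sum_{n=0}^\infty F(\sigma)^n.$$
\end{definition}

Being a geodesic is a local condition. So any concatenation of returns is a loop, and each loop is such a concatenation in exactly one way. Thus $U(\sigma)-1$ is the sum of $e^{-\sigma\ell(w)}$ over all loops.

By Lemma \ref{join}, each saddle connection path $p$ can be closed up to a loop
\begin{equation}\label{close}
\widehat p=c\,p\,c'a\qquad(c,c'\in\mathcal J).
\end{equation}
The map $p\mapsto\widehat p$ is at most $(\#\mathcal J)^2$-to-one, and $\ell(\widehat p)-\ell(p)$ takes only finitely many values.

\begin{lemma}\label{lattice}
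The lengths of the returns do not all lie in $b\mathbb Z$ for any $b>0$. In particular, there are at least two returns.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{close}, the distances between points of $\widetilde\Sigma$ would lie in finitely many cosets of $b\mathbb Z$. The same would then hold for the numbers $d(z_0,z_1)+d(z_1,z_2)-d(z_0,z_2)$. But these accumulate at $0$ by Lemma \ref{thin}.
\end{proof}

Let $N(R)$ be the number of geodesics of length at most $R$ with both ends in $\Sigma$, including the trivial ones, and let $P(\sigma)$ be the sum of $e^{-\sigma\ell(p)}$ over all such geodesics of any length. Let $D$ be the diameter of $X$.

\begin{lemma}\label{mass}
The limit $h=\lim_{R\to\infty}\frac1R\log N(R)$ exists, and $0<h<\infty$. Moreover,
$$F(h)=1\qquad\hbox{and}\qquad m:=\sum_{w\in\mathcal R}\ell(w)e^{-h\ell(w)}<\infty.$$
\end{lemma}

\begin{proof}
Suppose that $z,z'\in\widetilde\Sigma$ and $d(z,z')\le R+S+2D$. Some point of $[z,z']$ is within $R+D$ of $z$ and within $S+D$ of $z'$. Take $z''\in\widetilde\Sigma$ within $D$ of this point. By (G1), the projections of $[z,z'']$ and $[z'',z']$ determine that of $[z,z']$, so
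$$N(R+S+2D)\le N(R+2D)\,N(S+2D).$$
Thus the non-decreasing function $\log N(R+2D)$ is subadditive. By Fekete's lemma, $h$ exists in $[0,\infty)$ and $N(R+2D)\ge e^{hR}$ for all $R\ge0$. For $\sigma>h$ this gives
\begin{equation}\label{lower}
\frac{\sigma e^{-2\sigma D}}{\sigma-h}\le\sigma\int_0^\infty e^{-\sigma R}N(R)\,dR=P(\sigma)<\infty .
\end{equation}
Loops are saddle connection paths, and conversely we have \eqref{close}. Therefore
\begin{equation}\label{compare}
U(\sigma)\le P(\sigma)\le K\,U(\sigma)\qquad(h<\sigma\le h+1).
\end{equation}
The first inequality shows that $F(\sigma)<1$ in this range, so $F(h)\le1$ by monotone convergence. Since there are at least two returns, $h>0$. The second inequality and \eqref{lower} now give
$$1-F(\sigma)=1/U(\sigma)\le K(\sigma-h).$$
Letting $\sigma\searrow h$ shows that $F(h)=1$. Then Fatou's lemma gives
$$m\le\liminf_{\sigma\searrow h}\frac{F(h)-F(\sigma)}{\sigma-h}\le K,$$
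as required.
\end{proof}

By the last two lemmas, Theorem \ref{renewal} applies to the measure
$$\phi=\sum_{w\in\mathcal R}e^{-h\ell(w)}\delta_{\ell(w)}.$$

\subsection{The asymptotic formula}

Let $\mathcal P_n$ be the set of paths in $\mathcal P$ which traverse the whole of $a$, with its orientation, exactly $n$ times. Inserting returns after the single occurrence of $a$ gives a bijection
\begin{equation}\label{insert}
\mathcal P_1\times\mathcal R^n\to\mathcal P_{n+1},\qquad(p'ap'',w_1,\ldots,w_n)\mapsto p'aw_1\cdots w_np'' .
\end{equation}
Under this bijection lengths add, and the arc $I_p$ is unchanged.

\begin{lemma}\label{ends}
The set $\mathcal P_1$ is not empty, and $\sum_{p\in\mathcal P_0\cup\mathcal P_1}e^{-h\ell(p)}<\infty$.
\end{lemma}

\begin{proof}
The point $\widetilde x$ is within $D$ of $\widetilde\Sigma$. So for $h<\sigma\le h+1$, \eqref{insert} and \eqref{compare} give
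$$U(\sigma)\sum_{p\in\mathcal P_1}e^{-\sigma\ell(p)}\le\sum_{z\in\widetilde\Sigma}e^{-\sigma d(\widetilde x,z)}\le e^{\sigma D}P(\sigma)\le K\,U(\sigma).$$
Cancelling $U(\sigma)$ and letting $\sigma\searrow h$ bounds the sum over $\mathcal P_1$.

Any non-trivial $p\in\mathcal P$ extends to a geodesic $pca$ with $c\in\mathcal J$. Stopping this geodesic after its first occurrence of $a$ gives an element of $\mathcal P_1$. If $p\in\mathcal P_0$, this element is $p$ followed by one of finitely many words. Hence the sum over $\mathcal P_0$ is finite too.
\end{proof}

For $p\in\mathcal P$, set $g_p(r)=0$ for $r<0$ and
$$g_p(r)=re^{-hr}\int_{I_p}f(\gamma_\theta(r))\,d\theta\qquad\hbox{for }r\ge0.$$

\begin{prop}\label{main}
We have
$$\lim_{R\to\infty}e^{-hR}\int f\,d\lambda_R=\frac1m\sum_{p\in\mathcal P_1}e^{-h\ell(p)}\int_0^\infty g_p(r)\,dr.$$
\end{prop}

\begin{proof}
Put $G_n(R)=\sum_{p\in\mathcal P_n}e^{-h\ell(p)}g_p(R-\ell(p))$. By \eqref{insert}, $G_{n+1}=\phi^{*n}*G_1$, so \eqref{circle} reads
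$$e^{-hR}\int f\,d\lambda_R=G_0(R)+\sum_{n=0}^\infty(\phi^{*n}*G_1)(R).$$
Each $g_p$ is continuous by dominated convergence, and $|g_p(r)|\le Kre^{-hr}$ for $r\geq 0$. So the norms $\|g_p(\cdot-\ell(p))\|_*$ are uniformly bounded. It follows from Lemma \ref{ends} that $G_0$ and $G_1$ are continuous, with $\|G_0\|_*$ and $\|G_1\|_*$ finite. Thus $G_0(R)\to0$, and Theorem \ref{renewal} applies to $G_1$.
\end{proof}

Taking $f=1$, we obtain $\ell(\mathcal C(x,R))\sim C(x)e^{hR}$, where
$$C(x)=\frac1{mh^2}\sum_{p\in\mathcal P_1}|I_p|\,e^{-h\ell(p)}$$
is positive and finite by Lemma \ref{ends}. In particular $h=h(X)$, and Theorem A is proved.

\section{Distribution of large circles}

\subsection{Proof of Theorem B}

For $y\in X$, define
$$\rho(x,y)=\sum_q e^{-h\ell(q)},$$
where $q$ runs over the geodesics from $x$ to $y$ which traverse $a$ exactly once. When $y\notin\Sigma$, these are precisely the paths $p\in\mathcal P_1$ followed by a segment $\gamma_\theta|_{[0,r]}$ without interior singularities, with $\theta\in I_p$ and $\gamma_\theta(r)=y$. Since $r\,dr\,d\theta$ is the area element, Proposition \ref{main} says that
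\begin{equation}\label{limit}
\lim_{R\to\infty}e^{-hR}\int f\,d\lambda_R=\frac1m\int_Xf(y)\rho(x,y)\,d\Vol_X(y).
\end{equation}
Dividing by the case $f=1$, we see that $\mu_R$ converges to the probability measure $\mu$ with density $\rho(x,\cdot)/(mC(x))$.

It remains to check that $\rho(x,y)>0$ for every $y$. Take geodesics of positive length, $p$ from $x$ to $\Sigma$ and $q$ from $\Sigma$ to $y$. Lemma \ref{join} gives a geodesic $pcac'q$. Deleting the part between the ends of its first and last occurrences of $a$ leaves a geodesic from $x$ to $y$ which traverses $a$ exactly once. Hence $\mu$ is equivalent to $\Vol_X$, and Theorem B is proved.

\subsection{The density}

The following complement is not needed for Theorems A and B. That the density is not constant is remarked in \cite{cp}. The product formula in the proof has well known analogues in orbit counting \cite{margulis,link}.

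\begin{prop}
The measure $\mu$ does not depend on $x$, and has density $C(y)/\int_XC\,d\Vol_X$. The function $C$ is not constant, and satisfies $|\log C(x)-\log C(y)|\le h\,d(x,y)$.
\end{prop}

\begin{proof}
Let $u_a(x)$ be the sum of $e^{-h\ell(p)}$ over the possibly trivial paths $p$ from $x$ which do not traverse $a$ and for which $pa$ is a geodesic. Let $\bar a$ be the reverse of $a$. Cutting a geodesic at $a$ and reversing its last part gives
$$\rho(x,y)=e^{-h\ell(a)}u_a(x)\,u_{\bar a}(y).$$
By \eqref{limit} with $f=1$, the function $u_a$ is a positive multiple of $C$. As $a$ was arbitrary, so is $u_{\bar a}$. This identifies the density.

Next, polar coordinates and Theorem A give
\begin{equation}\label{abel}
C(x)=\lim_{\sigma\searrow h}(\sigma-h)\int_{\widetilde X}e^{-\sigma d(\widetilde x,w)}\,d\Vol_{\widetilde X}(w),
\end{equation}
and the Lipschitz bound follows from the triangle inequality. Finally, let $y\in\Sigma$, put $k=k(y)$, and let $z$ be at a small distance $r$ from a lift $\widetilde y$. If $\angle$ is the angle at $\widetilde y$ between $z$ and $w$, then (G2) and the law of cosines give $d(z,w)\ge d(\widetilde y,w)-r\cos\min(\angle,\pi)$. Insert this in \eqref{abel}, average over $z$, and use Fatou's lemma. The mean of $C/C(y)$ on $\mathcal C(y,r)$ is then at most
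$$\frac1{2\pi(k+1)}\left(\int_{-\pi}^\pi e^{hr\cos t}\,dt+2\pi ke^{-hr}\right)=1-\frac{khr}{k+1}+O(r^2).$$
This is less than $1$ for small $r$, so $C$ is not constant.
\end{proof}

\section{Distribution of closed geodesics}

The measure $\phi$ also yields the remaining theorem of \cite{cp}. Here a \emph{closed geodesic} is a cyclic word of saddle connections in which each consecutive pair forms a geodesic. It is \emph{primitive} if it is not a proper power. Let $\mathcal Q(T)$ be the set of primitive closed geodesics of length at most $T$, and put $\pi(T)=\#\mathcal Q(T)$. For a saddle connection $s$, let $\ell_s(q)$ be $\ell(s)$ times the number of occurrences of $s$ in $q$, and put $\pi_s(T)=\sum_{q\in\mathcal Q(T)}\ell_s(q)/\ell(q)$. Let $\nu_T$ be the average over $q\in\mathcal Q(T)$ of normalized arc length on $q$.

\begin{thmC}
As $T\to\infty$, the following hold.
\begin{enumerate}
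\item $\pi(T)\sim e^{hT}/(hT)$.
\item For each $s$, the ratio $\pi_s(T)/\pi(T)$ tends to a limit $v(s)\in(0,1)$, and $\sum_sv(s)=1$.
\item $\nu_T$ converges in total variation to a probability measure which is singular with respect to $\Vol_X$.
\end{enumerate}
\end{thmC}

Part 1 is attributed in \cite{cp} to Eskin and Rafi. For other approaches to counting and distribution, see \cite{ricks2,call}.

\begin{proof}
Let $L(T)$ be the number of concatenations of returns, including the empty one, of length at most $T$. Theorem \ref{renewal}, with $G(r)=e^{-hr}$ for $r\ge0$, gives $L(T)\sim e^{hT}/(hm)$. By \eqref{close} it follows that $N(T)\le Ke^{hT}$.

Only $O(Te^{hT/2})$ loops of length at most $T$ are proper powers. The others correspond bijectively to the pairs consisting of some $q\in\mathcal Q(T)$ and an occurrence of $a$ in $q$. Hence, with $v(a)=\ell(a)/m>0$,
\begin{equation}\label{one}
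\sum_{q\in\mathcal Q(T)}\ell_a(q)\sim v(a)\frac{e^{hT}}h .
\end{equation}
This holds for every choice of $a$, with $m$ depending on $a$.

Now weight each loop by the length of its first return. The loops coming from a given $q$ have total weight $\ell(q)$. So, by dominated convergence,
$$\sum_{q\in\mathcal Q(T),\ a\in q}\ell(q)=\sum_{w\in\mathcal R}\ell(w)L(T-\ell(w))+O(T^2e^{hT/2})\sim\frac{e^{hT}}h .$$
If a saddle connection path $p$ does not contain $a$, then $\widehat p$ consists of a bounded number of returns. The sum of $\ell(w)e^{-h\ell(w)}$ over the loops made of $j$ returns is $jm$, and so
\begin{equation}\label{avoid}
\sum_{p:\ a\notin p}\ell(p)e^{-h\ell(p)}<\infty .
\end{equation}
Thus the elements of $\mathcal Q(T)$ which do not contain $a$ have total length $o(e^{hT})$, and
\begin{equation}\label{all}
\sum_{q\in\mathcal Q(T)}\ell(q)\sim\frac{e^{hT}}h .
\end{equation}

Deleting an occurrence of $s$ from $q$ shows that
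$$\sum_{q\in\mathcal Q(T)}\ell_s(q)\le\ell(s)N(T-\ell(s))\le K\ell(s)e^{-h\ell(s)}e^{hT}.$$
This bound is summable over $s$ by \eqref{avoid}. We may therefore sum \eqref{one} over all saddle connections, and comparison with \eqref{all} gives $\sum_sv(s)=1$. As all terms are positive, each is less than $1$.

For any $\epsilon\in(0,1)$, all but $O(e^{h(1-\epsilon)T})$ elements of $\mathcal Q(T)$ have length between $(1-\epsilon)T$ and $T$. Dividing each term of \eqref{all} and \eqref{one} by $\ell(q)$ thus gives $\pi(T)\sim e^{hT}/(hT)$ and $\pi_s(T)\sim v(s)e^{hT}/(hT)$. This proves parts 1 and 2.

Finally, $\nu_T=\sum_s(\pi_s(T)/\pi(T))\,\omega_s$, where $\omega_s$ is normalized arc length on $s$. Probability vectors which converge termwise to a probability vector converge in $\ell^1$. So $\nu_T$ tends in total variation to $\sum_sv(s)\omega_s$, which is carried by a countable union of segments.
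\end{proof}

\section{Final comments}

\begin{enumerate}
\item The translation structure is needed only for Lemmas \ref{join} and \ref{thin}. The rest of the proof of Theorems A and B applies to any closed flat surface with cone angles greater than $2\pi$ for which these two statements hold.
\item As in \cite{cp}, no rate of convergence is proved. A rate would require quantitative information on how far $\phi$ is from being supported on a lattice, which Lemma \ref{thin} does not provide.
\end{enumerate}

\end{document}
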